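# Exact sensitivity–bandwidth limit and phase-controlled stability in non-Hermitian cavity magnonics

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much information a damped magnon mode can collect about a time-dependent magnetic field. Let $\eta_j$ be the eigenvalues of the quantum Fisher information for the field waveform, normalized to the ceiling set by intrinsic damping. We prove that $-\sum_j\ln(1-\eta_j)$ cannot exceed the normalized time integral of the magnon-number variance. The bound holds at any temperature and coupling phase, at exceptional points of any order, in unstable regimes, and under nonlinear or adaptive control. It implies the known loss limit, the linear fluctuation sum rule and the Bode–Fano limit of passive networks. An explicit protocol attains it at large magnon number for any prescribed finite set of waveforms and sensitivities.

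Strongly driven linear networks obey a stricter inequality at nonzero temperature, so they cannot reach this optimum. For the phase-controlled photon–magnon dimer we obtain the exact stability boundary. At zero temperature we identify phases at which the dimer saturates the bound, with or without an exceptional point.

## I. Introduction

Cavity magnonics couples microwave photons to collective spin excitations whose frequency follows the applied magnetic field. Besides coherent exchange, a shared reservoir produces a dissipative interaction, which makes the mode dynamics non-Hermitian. Bargahi, Singh and Bhoi [1] argued that the relative phase of these two interactions controls the exceptional points (EPs), stability and sensitivity of such a device. Their sensing analysis uses the eigenvalue splitting for a static field and a signal-to-noise formula that is stated without derivation. It leaves open which sensitivities can be reached and how they depend on the population dynamics.

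For a single parameter, much is known. Noise limits of linear non-Hermitian sensors were derived in Refs. [2,3]. Sharp static limits have since been found under a minimum decay rate [4] and under reciprocity [5]. Intrinsic loss caps the quantum Fisher information (QFI) of every adaptive protocol [6–9], and both coherent and critical sensors can approach the cap [8,10].

A magnetometer, however, must respond to many waveforms with one apparatus. The total information in all waveforms is bounded linearly by the fluctuations of the signal generator [4,7,11]. Wan and Lasenby [7] pointed out that these fluctuations govern the bandwidth over which the loss limit can be approached, as happens in squeezed receivers [12]. Passive linear receivers obey the stronger, logarithmic Bode–Fano constraint [13,14], whose derivation does not cover gain, squeezing or nonlinear control. To our knowledge, the exact trade-off for a general quantum sensor has not been determined. A recent preprint [15] addresses the related problem of tracking stochastic signals; we have not been able to compare its full text.

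In this work we find that trade-off, proving both a bound and a matching construction. We combine the purification method [16] with three ideas from classical communication theory: logarithmic formulas for causal filtering error [17], the triangular structure of causal feedback [18], and Schalkwijk–Kailath coding [19].

Section II defines the model. Section III states the limit and its attainability, and Section IV treats linear networks at finite temperature. Section V applies the results to the device of Ref. [1], and Section VI concludes. The appendices contain the proofs.

## II. Theoretical Model

A weak field shifts the magnon frequency by $\epsilon(t)$ during $0\le t\le T$. With $\hat n=\hat m^\dagger\hat m$ and $\hbar=1$,

$$
\dot\rho=-i[\epsilon(t)\hat n,\rho]+k_1^2\,\mathcal D[\hat m]\rho+k_2^2\,\mathcal D[\hat m^\dagger]\rho+(\text{controller}), \tag{1}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and

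$$
k_1^2=2\alpha(1+n_T),\qquad k_2^2=2\alpha n_T .
$$

Here $\alpha>0$ is the intrinsic amplitude damping rate and $n_T$ is the thermal occupation of the intrinsic bath.

The *controller* is everything else: cavities, waveguides, amplifiers, nonlinearities, ancillas, measurements and feedback. It may depend on time. The controller and the initial state do not depend on the unknown signal, and the controller has no access to the intrinsic bath. We assume that $\langle\hat n^2\rangle$ is bounded on $[0,T]$ and that $n(t)=\langle\hat n\rangle_t$ is bounded away from zero. All moments are evaluated at $\epsilon=0$.

For $\epsilon=\lambda f(t)$, let $F[f]$ be the QFI about $\lambda$, at $\lambda=0$, in the final state of the magnon and the entire controller. Define

$$
\frac1{\sigma^2(t)}=\frac{k_1^2}{n(t)}+\frac{k_2^2}{n(t)+1},\qquad
\langle f,Qf\rangle=\tfrac14F[f/\sigma], \tag{2}
$$

using the inner product of real $L^2[0,T]$. We call the eigenvalues $\eta_j$ of the positive operator $Q$ the *efficiencies*. The *fluctuation budget* is

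$$
B=\int_0^T\frac{\operatorname{Var}\hat n(t)}{\sigma^2(t)}\,dt. \tag{3}
$$

At zero temperature, $B$ is $2\alpha$ times the time integral of the Fano factor $\operatorname{Var}\hat n/n$.

In this notation, the loss limit [6–8] and the fluctuation sum rule [7,11] read

$$
\eta_j\le1,\qquad \sum_j\eta_j\le B. \tag{4}
$$

## III. Population Fluctuations as the Limit of Broadband Sensitivity

### A. The exact trade-off

**Theorem 1.** For every controller, every $T$ and every temperature,

$$
\boxed{\;-\ln\det(1-Q)=-\sum_j\ln(1-\eta_j)\le B.\;} \tag{5}
$$

The proof, in Appendices A and B, uses no linearization, stationarity or stability. Equation (5) implies both inequalities in Eq. (4).

The mechanism is causal. Number fluctuations carry the signal, but they also modulate the rate at which the bath exchanges magnons with the mode. The bath therefore monitors them and destroys their coherence. A controller can respond to past bath noise but cannot anticipate future noise, and this restriction produces the logarithm.

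**Theorem 2.** Fix $T$, $\alpha$, $n_T$, continuous orthonormal waveforms $f_1,\dots,f_d$, and targets $\eta_j^*\in[0,1)$. There is a family of controllers indexed by $\bar n\to\infty$, with $n(t)/\bar n\to1$ uniformly, such that

$$
B\to-\sum_{j=1}^d\ln(1-\eta_j^*),\qquad
\liminf\,\langle f,Qf\rangle\ge\sum_{j=1}^d\eta_j^*\langle f,f_j\rangle^2 \tag{6}
$$

for every continuous $f$.

Appendix C gives the construction. Together, the two theorems show that at large population, efficiency $\eta$ on one waveform costs exactly $-\ln(1-\eta)$, and the costs of orthogonal waveforms add.

### B. Operational noise floor

Take $n$ constant and expand $\epsilon=\sum_{j=1}^d\theta_jf_j$ in orthonormal waveforms. Let $Q_d$ be the compression of $Q$ to their span. Eigenvalue interlacing and convexity of $-\ln(1-x)$ give

$$
\frac{\operatorname{Tr}Q_d}{d}\le1-e^{-B/d}.
$$

The quantum Cramér–Rao inequality is $\operatorname{Cov}\hat\theta\ge(4\sigma^2Q_d)^{-1}$. Since $\operatorname{Tr}Q_d^{-1}\ge d^2/\operatorname{Tr}Q_d$, locally unbiased estimators obey

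$$
\frac1d\sum_j\operatorname{Var}\hat\theta_j\ge\frac1{4\sigma^2\,(1-e^{-B/d})}. \tag{7}
$$

For the Fourier modes with $|\omega|\le\Omega$ we have $d\simeq\Omega T/\pi$, and the left side is the band-averaged two-sided noise spectrum. At zero temperature and long times, with mean Fano factor $\mathcal F$,

$$
\bar S_\epsilon\ge\frac{\alpha}{2n\,\bigl(1-e^{-2\pi\alpha\mathcal F/\Omega}\bigr)}. \tag{8}
$$

Suppose the diagonal Fourier elements of $Q$ converge to a spectrum $\eta(\omega)$ as $T\to\infty$. Convexity gives $-\sum_k\ln(1-Q_{kk})\le-\ln\det(1-Q)$, and Fatou's lemma then yields

$$
\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\ln\frac1{1-\eta(\omega)}\le\liminf_{T\to\infty}\frac BT. \tag{9}
$$

For coherent states at zero temperature the right side is $2\alpha$, the Bode–Fano value. A sensor of any kind can exceed this value at zero temperature only if its magnon population is super-Poissonian.

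## IV. Thermal Limit of Linear Non-Hermitian Networks

Call a controller *linear* if its Heisenberg equations are linear. This class includes any number of modes, linear EPs of any order, nonreciprocity, gain, squeezing and linear homodyne feedback. The final measurement remains arbitrary. The *strong-drive limit* scales all coherent amplitudes to infinity with everything else fixed, and assumes that $\langle\hat m(t)\rangle$ is bounded away from zero.

**Theorem 3.** Let $c=1/(1+2n_T)$. In the strong-drive limit, every linear controller satisfies

$$
\limsup\sum_j\frac1{c^2}\ln\!\Bigl(1+\frac{c^2\eta_j}{1-\eta_j}\Bigr)\le\lim B. \tag{10}
$$

The proof is in Appendix D. For $c<1$ and $q>0$, concavity gives $c^{-2}\ln(1+c^2q)>\ln(1+q)$. At any nonzero temperature, the protocol of Theorem 2 therefore needs a strictly smaller budget than every strongly driven linear network with the same nonzero sensitivity.

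The table compares lower bounds on the budget $B/d$ needed for efficiency $\eta$ throughout a $d$-dimensional space of waveforms.

| $\eta$ | Earlier bound, $\eta$ | Exact cost, $-\ln(1-\eta)$ | Linear networks as $n_T\to\infty$, $\eta/(1-\eta)$ |
|---|---|---|---|
| 0.5 | 0.5 | 0.69 | 1 |
| 0.9 | 0.9 | 2.30 | 9 |
| 0.99 | 0.99 | 4.61 | 99 |

The last column is exponential in the exact cost. It applies to a 10 GHz mode at room temperature, for which $n_T\approx600$.

## V. Phase-Controlled Stability and Sensitivity

Consider the dimer of Ref. [1] on resonance. The cavity has intrinsic damping $\beta$, and the radiative rates of the cavity and magnon are $\kappa$ and $\gamma$. Put $\gamma_p=\beta+\kappa>0$, $\gamma_m=\alpha+\gamma$, and $\varphi=\Theta+\Phi$, the sum of the propagation and control phases. With coherent coupling $g$ and dissipative coupling $\Gamma$, the mean amplitudes evolve under

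$$
H_{\rm eff}=\begin{pmatrix}-i\gamma_p&G\\G&-i\gamma_m\end{pmatrix},\qquad G=g-i\Gamma e^{i\varphi}. \tag{11}
$$

The results of this section are derived in Appendix E.

### A. Stability and the need for gain

With $G_r=g+\Gamma\sin\varphi$, the dimer is asymptotically stable exactly when

$$
\Gamma^2\cos^2\varphi<\frac{(\gamma_p+\gamma_m)^2\,(\gamma_p\gamma_m+G_r^2)}{(\gamma_p+\gamma_m)^2+4G_r^2}. \tag{12}
$$

It can be realized with a passive controller exactly when

$$
\Gamma^2\cos^2\varphi\le\gamma\gamma_p. \tag{13}
$$

A passive waveguide has $\Gamma=\sqrt{\kappa\gamma}$ and satisfies both conditions at every phase. The amplification reported in Ref. [1] therefore requires a gain reservoir. Any such reservoir is part of the controller, so Theorems 1 and 3 hold on both sides of the stability boundary.

### B. Saturation around an exceptional point

Take a passive, coherently driven dimer at zero temperature, and collect every output except that of the intrinsic magnon bath. Its exact efficiency spectrum is

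$$
\eta(\omega)=1-\frac{|r(i\omega)|^2+|r(-i\omega)|^2}{2},\qquad
r(s)=\frac{(s+\gamma_p)(s+\gamma-\alpha)+G^2}{(s+\gamma_p)(s+\gamma+\alpha)+G^2}. \tag{14}
$$

If the cavity loss $\beta$ is not collected, Eq. (14) is an upper bound.

At $\varphi=90^\circ$ or $270^\circ$, the coupling $G=g\pm\Gamma$ is real and Eq. (13) holds automatically. Then

$$
\int\frac{d\omega}{2\pi}\ln\frac1{1-\eta(\omega)}=2\alpha-2\sum_{\operatorname{Re}\zeta>0}\operatorname{Re}\zeta, \tag{15}
$$

where $\zeta$ runs over the roots of the numerator of $r$. At these phases, the dimer saturates Eq. (9) if and only if

$$
\gamma_p+\gamma\ge\alpha,\qquad G^2\ge\gamma_p(\alpha-\gamma). \tag{16}
$$

For $\gamma\ge\alpha$, as in Ref. [1], this holds for all $g$ and $\Gamma$. The EPs, located at $G=\pm(\gamma_p-\gamma_m)/2\ne0$, thus lie on a continuous family of optimal devices. Moving through an EP redistributes information in frequency and leaves the integral (15) unchanged.

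At $G=0$, Ref. [1] predicts that the minimum detectable shift diverges. Equation (14) instead gives $\eta(0)=4\alpha\gamma/(\alpha+\gamma)^2$, because the magnon still radiates. This is about $0.12$ for the parameters used there, and it equals one at $\gamma=\alpha$.

## VI. Conclusion

The broadband sensitivity of a damped magnon is limited by its population fluctuations through Eq. (5), and this limit is exact at large population. Phase control, EPs and gain can redistribute the budget or enlarge it by adding fluctuations, but they cannot lower the cost of a given sensitivity. At zero temperature, a passive dimer can already saturate the limit for Poissonian fluctuations. At finite temperature, strongly driven linear networks fall strictly short.

Our attainability result concerns the local QFI and assumes fast, number-resolving control well beyond present magnonic hardware. The optimum at small population, and a practical nonlinear protocol that beats Eq. (10), remain open.

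## Appendix A: A causal determinant inequality

Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

**Lemma.** Let $V$ be a Hilbert–Schmidt operator on real $L^2[0,T]$ whose kernel $v(s,t)$ vanishes for $s>t$. Let $N$ be a Hilbert–Schmidt map into another real Hilbert space. Suppose that $Q\ge0$ satisfies

$$
\langle f,Qf\rangle\le\|f-(1+V)u\|^2+\|Nu\|^2\quad\text{for all }f,u. \tag{A1}
$$

Then $Q$ is trace class, $\|Q\|<1$, and for every $c>0$,

$$
\sum_j\ln\Bigl(1+\frac{c^2\eta_j}{1-\eta_j}\Bigr)\le\|V\|_2^2+c^2\|N\|_2^2. \tag{A2}
$$

*Proof.* A Volterra operator with square-integrable kernel has spectrum $\{0\}$, so $R=1+V$ is invertible. The operator $P=(NR^{-1})^{\mathsf T}NR^{-1}$ is positive and trace class. Minimizing Eq. (A1) over $Ru$ gives $Q\le P(1+P)^{-1}$.

By the min–max principle, $\eta_j/(1-\eta_j)$ is at most the $j$th eigenvalue of $P$. It therefore suffices to bound $\ln\det(1+c^2P)$.

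First let $V$ be a finite, strictly triangular matrix. Then $\det R=1$ and $\operatorname{Tr}V=0$. Applying $\ln x\le x-1$ to each eigenvalue gives

$$
\begin{aligned}
\ln\det(1+c^2P)&=\ln\det(R^{\mathsf T}R+c^2N^{\mathsf T}N)\\
&\le\operatorname{Tr}(V+V^{\mathsf T}+V^{\mathsf T}V+c^2N^{\mathsf T}N)\\
&=\|V\|_2^2+c^2\|N\|_2^2 .
\end{aligned}
$$

In general, let $\Pi_M$ project onto step functions on $M$ equal intervals. Set $N_M=N\Pi_M$, and let $V_M$ be $\Pi_MV\Pi_M$ with its diagonal entries deleted. The matrix $V_M$ is strictly triangular.

The diagonal cells have total area $T^2/M$, so $V_M\to V$ in Hilbert–Schmidt norm. Likewise $N_M\to N$. Hence $(1+V_M)^{-1}\to R^{-1}$ in operator norm and $P_M\to P$ in trace norm. The Fredholm determinant is continuous in trace norm, so the inequality passes to the limit. ∎

## Appendix B: Proof of Theorem 1 by input–output theory

Purify the controller and the initial state. Represent the intrinsic bath by two vacuum fields $A_1,A_2$, coupled through $L_1=k_1\hat m$ and $L_2=k_2\hat m^\dagger$. Let $\psi$ be the total initial vector and $U$ the evolution to time $T$. For $\epsilon=\lambda f/\sigma$,

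$$
\partial_\lambda U\psi=-iU\int_0^T\frac{f(t)}{\sigma(t)}\,\hat n(t)\,dt\;\psi,
$$

where $\hat n(t)$ is the Heisenberg operator.

Let $E$ be any observable of the outgoing intrinsic bath. Applying $e^{i\lambda E}$ leaves the accessible state unchanged. Monotonicity of the QFI under partial trace then gives [16]

$$
\langle f,Qf\rangle\le\operatorname{Var}\Bigl(\int\frac f\sigma\,\hat n\,dt-U^\dagger EU\Bigr). \tag{B1}
$$

For a bounded real function $y$, choose

$$
E=\int y\,\sigma\Bigl(\frac{d\Lambda_1}{n}+\frac{d\Lambda_2}{n+1}\Bigr),
$$

where $d\Lambda_j$ counts the quanta in field $j$. The input–output relation for counts is [20]

$$
U^\dagger d\Lambda_jU=d\Lambda_j+L_j^\dagger(t)\,dA_j+L_j(t)\,dA_j^\dagger+L_j^\dagger L_j(t)\,dt. \tag{B2}
$$

Its first two terms annihilate $\psi$. By Eq. (2), the last term contributes $\int y\,\hat n/\sigma\,dt$ to $U^\dagger EU$, up to a constant.

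Regard the state space as a real Hilbert space with inner product $\operatorname{Re}\langle\cdot|\cdot\rangle$, and define

$$
z(t)=\frac{\hat n(t)-n(t)}{\sigma(t)}\,\psi,\qquad Zf=\int fz\,dt,
$$

$$
Wy=\int y\,\sigma\Bigl(\frac{L_1(t)\,dA_1^\dagger}{n}+\frac{L_2(t)\,dA_2^\dagger}{n+1}\Bigr)\psi .
$$

Then $\|Z\|_2^2=\int\|z\|^2dt=B$, and Eq. (B1) becomes

$$
\langle f,Qf\rangle\le\|Z(f-y)-Wy\|^2. \tag{B3}
$$

The Itô rule $dA_j\,dA_k^\dagger=\delta_{jk}dt$ gives

$$
\|Wy\|^2=\int y^2\sigma^2\Bigl(\frac{k_1^2}{n}+\frac{k_2^2}{n+1}\Bigr)dt=\|y\|^2.
$$

Thus $W$ is an isometry, and Eq. (B3) extends to all square-integrable $f$ and $y$.

For $s\ge t$, the increment $dA_j(s)$ commutes with $\hat n(t)$ and $L_j^\dagger(s)$, and it annihilates $\psi$. Hence $z(t)$ is orthogonal to $Wy$ whenever $y$ is supported after $t$. The kernel of $V=W^{\mathsf T}Z$ therefore vanishes for $s>t$.

Put $N=Z-WV$. Its range is orthogonal to that of $W$, so

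$$
B=\|V\|_2^2+\|N\|_2^2 .
$$

With $u=f-y$, the right side of Eq. (B3) equals $\|f-(1+V)u\|^2+\|Nu\|^2$. The Lemma with $c=1$ now gives Eq. (5). ∎

## Appendix C: A protocol that attains the limit

In this appendix, $\sigma$ is evaluated at $n=\bar n$. Define

$$
q_j=\frac{\eta_j^*}{1-\eta_j^*},\qquad b_j(t)=\sqrt{q_j}\,f_j(t),\qquad
\Sigma(t)=\Bigl(I+\int_0^tbb^{\mathsf T}ds\Bigr)^{-1}.
$$

### 1. Construction

The controller holds $d$ oscillators in a pure state whose positions $a\in\mathbb R^d$ have a standard normal density. It also keeps a classical vector $\tilde a(t)$, computed from past measurement outcomes, with $\tilde a(0)=0$. Its target population is

$$
\nu=\bar n+\sigma z,\qquad z=\operatorname{clip}_{[-L,L]}\bigl[b^{\mathsf T}(a-\tilde a)\bigr],\qquad L=\bar n^{3/4}/\sigma. \tag{C1}
$$

As $\bar n\to\infty$, we have $L\to\infty$ and $\nu/\bar n\to1$ uniformly.

Divide time into slices of length $h$. In slice $k$ the controller does the following.

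1. It takes a fresh register with uniform amplitude over $u_k\in[0,1]$.
2. Coherently controlled by $a$ and $u_k$, it prepares the magnon in the Fock state $n_k=\lfloor\nu+u_k\rfloor$. The average of $n_k$ over $u_k$ is $\nu$.
3. After time $h$, it measures only the difference $\hat n-n_k$. It then returns the magnon to vacuum by a controlled number shift.

We take $h\to0$ at fixed $\bar n$, and write sums over slices as integrals. Two or more jumps in one slice have probability $O(h^2)$. Up to a trace-norm error that vanishes with $h$, each slice therefore contains one loss, one gain or no jump. The first two have probabilities $k_1^2n_kh$ and $k_2^2(n_k+1)h$, and each of the three outcomes has a single Kraus operator.

The record $Y$ consists of loss counts $N_1$ and gain counts $N_2$. Given $a$ and the past record, their rates are $k_1^2\nu$ and $k_2^2(\nu+1)$. The controller updates

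$$
d\tilde a=\Sigma b\,dy,\qquad
dy=\sigma\Bigl[\frac{dN_1}{\bar n}+\frac{dN_2}{\bar n+1}-(k_1^2+k_2^2)\,dt\Bigr]. \tag{C2}
$$

By Eq. (2), $dy=z\,dt+dw$. Conditional on $a$, the process $w$ is a martingale with variance rate $1+o(1)$ and jumps of size $O(\bar n^{-1/2})$.

### 2. Fluctuation budget

Put $e=a-\tilde a$, and let $\ell=b^{\mathsf T}e-z$ be the clipping error. Equation (C2) gives $d(\Sigma^{-1}e)=b\,\ell\,dt-b\,dw$. Hence

$$
e=e_0+\Sigma\int_0^tb\,\ell\,ds,\qquad e_0=\Sigma\Bigl(a-\int_0^tb\,dw\Bigr).
$$

The vector $e_0$ has mean zero and covariance $\Sigma+o(1)$. Its fourth moments are uniformly bounded by the Burkholder–Rosenthal inequality, since $w$ has bounded variance rate and bounded jumps.

Using $(|x|-L)_+\le x^2/L$, we obtain

$$
|\ell(t)|\le\frac{(b^{\mathsf T}e_0)^2}{L}+C\int_0^t|\ell|\,ds,
$$

with $C$ independent of $\bar n$. Gronwall's inequality gives $\mathbb E\,\ell^2=O(L^{-2})$ uniformly in $t$. Therefore $\operatorname{Var}z\to b^{\mathsf T}\Sigma b$.

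Rounding adds at most $1/4$ to $\operatorname{Var}\hat n$, which is negligible compared with $\sigma^2$. Since $b^{\mathsf T}\Sigma b=\frac d{dt}\ln\det\Sigma^{-1}$,

$$
B\to\int_0^Tb^{\mathsf T}\Sigma b\,dt=\sum_j\ln(1+q_j)=-\sum_j\ln(1-\eta_j^*). \tag{C3}
$$

### 3. Information retained

Thermal damping commutes with phase rotations. The signal thus acts on the final state through the generator $K=\sum_kn_k\int_{\text{slice }k}f\,dt$. It is diagonal in $(a,u,Y)$ and bounded uniformly in $h$.

For a fixed generator, the QFIs of two states differ by at most a constant times $\|K\|^2\|\rho-\rho'\|_1^{1/2}$ [21]. We may therefore use the three-outcome model above. In that model, the registers conditioned on $Y$ are in the pure state with amplitude $\sqrt{p(a,u|Y)}\,e^{-i\lambda K}$, and the law of $Y$ does not depend on $\lambda$. Consequently,

$$
F[f]=4\,\mathbb E\operatorname{Var}(K\,|\,Y).
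$$

The rounding errors in $K$ are martingale differences with total variance $O(h)$. The term containing $\tilde a$ is fixed by $Y$, and $\ell\to0$ in mean square. With $v=\int fb\,dt$, it follows that

$$
\langle f,Qf\rangle=v^{\mathsf T}\,\mathbb E\operatorname{Cov}(a|Y)\,v+o(1).
$$

For a standard normal prior, the van Trees inequality [22] states that $\mathbb E\operatorname{Cov}(a|Y)\ge(I+J)^{-1}$. Here $J$ is the prior-averaged classical Fisher matrix of $Y$ about $a$.

At fixed past record, $\nu$ is Lipschitz in $a$, with gradient $\sigma b$ or zero. Summing the Fisher matrices of the slices gives

$$
J\le\mathbb E\int_0^T\sigma^2bb^{\mathsf T}\Bigl(\frac{k_1^2}{\nu}+\frac{k_2^2}{\nu+1}\Bigr)dt=(1+o(1))\operatorname{diag}(q_j).
$$

Since $v_j=\sqrt{q_j}\,\langle f,f_j\rangle$,

$$
\liminf\,\langle f,Qf\rangle\ge\sum_j\frac{q_j}{1+q_j}\langle f,f_j\rangle^2=\sum_j\eta_j^*\langle f,f_j\rangle^2 .
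$$

Choosing $h$ small enough for each $\bar n$ proves Theorem 2. ∎

## Appendix D: Linear networks at finite temperature

Write $\hat m=|\bar m|e^{i\theta}+\delta\hat m$ and $x=e^{-i\theta}\delta\hat m+\text{h.c.}$, and put $k^2=k_1^2+k_2^2$. In a linear network, $\delta\hat m$ does not depend on the drive strength. Since $\sigma\sim|\bar m|/k$, the vector $z(t)$ of Appendix B converges to $kx(t)\psi$. Thus $Z\to Z_\infty$ in Hilbert–Schmidt norm, and $\lim B=\|Z_\infty\|_2^2$.

Define the bath quadratures $dX_1=e^{-i\theta}dA_1+\text{h.c.}$ and $dX_2=e^{i\theta}dA_2+\text{h.c.}$, and rotate them:

$$
dw=\frac{k_1dX_1+k_2dX_2}{k},\qquad dw'=\frac{-k_2dX_1+k_1dX_2}{k}.
$$

Up to constants, their outputs are $dw+kx\,dt$ and $dw'$. In this appendix, let $Wy=\int y\,dw\,\psi$ and $W'y=\int y\,dw'\,\psi$. These are isometries with orthogonal ranges. Taking $E$ in Eq. (B1) linear in the two outputs gives

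$$
\langle f,Qf\rangle\le\inf_{y,y'}\|Zf-(W+Z_\infty)y-W'y'\|^2=\|\Pi Zf\|^2. \tag{D1}
$$

Here $\Pi$ projects off the ranges of $W+Z_\infty$ and $W'$, and it does not depend on the drive strength. The operator $Z^{\mathsf T}\Pi Z$ therefore converges in trace norm to $Q_\infty=Z_\infty^{\mathsf T}\Pi Z_\infty$.

The intrinsic bath enters the Langevin equations only through $-k_1dA_1+k_2dA_2^\dagger$. One quadrature of this force is

$$
-k_1dX_1+k_2dX_2=k\bigl(-c\,dw+\sqrt{1-c^2}\,dw'\bigr),
$$

because $(k_1^2-k_2^2)/k^2=c$. The other quadrature, the initial operators and the controller noises all produce vectors orthogonal to both ranges.

By linearity and causality,

$$
Z_\infty=WV-\frac{\sqrt{1-c^2}}{c}\,W'V+N,
$$

where $V$ is a Volterra operator and the range of $N$ is orthogonal to those of $W$ and $W'$. Hence

$$
c^2\|Z_\infty\|_2^2=\|V\|_2^2+c^2\|N\|_2^2 .
$$

Choosing $y'$ to cancel the $W'$ component shows that $Q_\infty$ satisfies Eq. (A1). The Lemma gives Eq. (10) for $Q_\infty$, together with $\|Q_\infty\|<1$. Eigenvalue monotonicity and trace-norm convergence then give Theorem 3. ∎

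## Appendix E: The photon–magnon dimer

**Stability.** The growth exponents of Eq. (11) are $-\mu\pm\sqrt\Delta$, where

$$
\mu=\frac{\gamma_p+\gamma_m}{2},\qquad \Delta=\frac{(\gamma_p-\gamma_m)^2}{4}-G^2 .
$$

Stability means $(\operatorname{Re}\sqrt\Delta)^2=(|\Delta|+\operatorname{Re}\Delta)/2<\mu^2$. This is equivalent to $(\operatorname{Im}\Delta)^2<4\mu^2(\mu^2-\operatorname{Re}\Delta)$. Substituting $G=G_r-i\Gamma\cos\varphi$ gives Eq. (12). The matrix is defective exactly when $\Delta=0$ and $G\ne0$.

**Passivity.** Removing the intrinsic magnon damping from $i(H_{\rm eff}-H_{\rm eff}^\dagger)/2$ leaves

$$
D_c=\begin{pmatrix}\gamma_p&\Gamma\cos\varphi\\\Gamma\cos\varphi&\gamma\end{pmatrix}.
$$

Loss channels alone can produce $D_c$ exactly when $D_c\ge0$, which is Eq. (13). The right side of Eq. (12) is at least $\gamma_p\gamma_m>\gamma\gamma_p$, so passivity implies stability.

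**Information spectrum.** Start in the coherent steady state, with magnon amplitude $\bar m\ne0$. At zero temperature, all modes and outputs stay coherent for any signal. The QFI is then four times the squared norm of the derivative of the accessible amplitudes.

Let $\xi=(\xi_p,\xi_m)$ be the derivative of the mode amplitudes with respect to $\lambda$. Then $\xi_m=-i\bar m\,\chi*f$, where the Laplace transform of $\chi$ is

$$
\chi(s)=\frac{s+\gamma_p}{(s+\gamma_p)(s+\gamma_m)+G^2}.
$$

The equations of motion give the balance

$$
\frac d{dt}\|\xi\|^2+2\xi^\dagger D_c\xi=2n\,f\operatorname{Re}(\chi*f)-2\alpha n\,|\chi*f|^2 .
$$

The time integral of the left side is $F[f]/4$. Since $\sigma^2=n/2\alpha$,

$$
\langle f,Qf\rangle=\|f\|^2-\|f-2\alpha\chi*f\|^2 .
$$

Long real sinusoids give Eq. (14), with $r=1-2\alpha\chi$.

**Sum rule.** For real $G$, the modulus $|r(i\omega)|$ is even in $\omega$, so $1-\eta=|r|^2$. For each pole $p$ and zero $\zeta$, symmetric integration gives

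$$
\int\frac{d\omega}{2\pi}\ln\frac{|i\omega-p|^2}{|i\omega-\zeta|^2}=|\operatorname{Re}p|-|\operatorname{Re}\zeta| .
$$

The poles are stable and sum to $-(\gamma_p+\gamma+\alpha)$, while the zeros sum to $-(\gamma_p+\gamma-\alpha)$. This proves Eq. (15). A real monic quadratic has no root with positive real part exactly when its other two coefficients are nonnegative, which gives Eq. (16).

## References

1. S. S. Bargahi, R. Singh and B. Bhoi, *Phase controlled spectral topology, dynamic stability and sensitivity in Non-Hermitian Cavity Magnonics*, arXiv:2606.16522.
2. H.-K. Lau and A. A. Clerk, Nat. Commun. **9**, 4320 (2018).
3. J. Wiersig and S. Rotter, Rep. Prog. Phys. **89**, 067501 (2026).
4. A. Abdulghani, S. Abdo, K. As'ham, H. T. Hattori and A. E. Miroshnichenko, arXiv:2612.43801.
5. J. Deuyekbe, C. Tchodimou, P. Djorwé and S. G. Nana Engo, arXiv:2612.33601.
6. R. Demkowicz-Dobrzański, J. Czajkowski and P. Sekatski, Phys. Rev. X **7**, 041009 (2017).
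7. K. Wan and R. Lasenby, Phys. Rev. Research **4**, 033092 (2022).
8. W. Górecki, F. Albarelli, S. Felicetti, R. Di Candia and L. Maccone, PRX Quantum **6**, 020351 (2025).
9. L. Previdi and F. Albarelli, arXiv:2605.18392.
10. P. Blinova and K. Wang, arXiv:2609.15974.
11. M. Tsang, H. M. Wiseman and C. M. Caves, Phys. Rev. Lett. **106**, 090401 (2011).
12. M. Malnou *et al.*, Phys. Rev. X **9**, 021023 (2019).
13. H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945); R. M. Fano, J. Franklin Inst. **249**, 57 (1950).
14. S. Chaudhuri, K. Irwin, P. W. Graham and J. Mardon, arXiv:1803.01627.
15. *Ultimate limits for tracking stochastic signals with noisy quantum probes*, arXiv:2612.37266.
16. A. Fujiwara and H. Imai, J. Phys. A **41**, 255304 (2008); B. M. Escher, R. L. de Matos Filho and L. Davidovich, Nat. Phys. **7**, 406 (2011).
17. M. C. Yovits and J. L. Jackson, IRE Natl. Conv. Rec., part 4, 193 (1955); T. E. Duncan, SIAM J. Appl. Math. **19**, 215 (1970).
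18. T. M. Cover and S. Pombra, IEEE Trans. Inf. Theory **35**, 37 (1989).
19. J. P. M. Schalkwijk and T. Kailath, IEEE Trans. Inf. Theory **12**, 172 (1966).
20. R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. **93**, 301 (1984); C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).
21. R. Augusiak, J. Kołodyński, A. Streltsov, M. N. Bera, A. Acín and M. Lewenstein, Phys. Rev. A **94**, 012339 (2016).
22. H. L. Van Trees, *Detection, Estimation, and Modulation Theory*, Part I (Wiley, 1968); R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).
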